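\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mix}[1]{\lVert #1\rVert_{*,s}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\Sighat}{\widehat{\Sigma}}

\title{A short proof of optimal lifted sparse phase retrieval and PCA\\ with a growth inequality for the atomic norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

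\begin{abstract}
We give a short, elementary proof of the guarantees of McRae, Romberg, and Davenport for sparse phase retrieval and sparse principal component analysis (PCA) with an atomic matrix norm regularizer. One inequality for rank-one matrices replaces their construction of subgradients, and the scalar Bernstein inequality replaces their small-ball argument. We obtain their phase retrieval bound as stated for both of their noise models, independent and Poisson. For general noise we obtain it with a constant that depends on the noise parameters, or with one additional logarithmic term. A counterexample shows that the general statement is false without such a correction. Their PCA bound follows with one hypothesis removed.
\end{abstract}

\section{Introduction}
\subsection{From the LASSO to phase retrieval and PCA}
Let $\beta^*\in\R^p$ have at most $s$ nonzero entries, where $s\in\{1,\dots,p\}$, and write
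\[
d=s\log(ep/s),\qquad\text{so that}\qquad s\le d\le p\quad\text{and}\quad e^{-d}=e^{-s}(s/p)^s.
\]
Given\footnote{The symbols $\lesssim$, $\gtrsim$, $\approx$ hide positive constants that depend only on $K$ and $\kappa$ in Assumption~\ref{as:design}; for PCA they are absolute. In a hypothesis, $\gtrsim$ means that the constant is sufficiently large.} $n\gtrsim d$ noisy random linear measurements, the LASSO estimates $\beta^*$ at the rate $\sqrt{d/n}$. The geometric part of the analysis takes one line, since the triangle inequality gives
\begin{equation}\label{eq:lasso}
\norm{\beta^*+h}_1-\norm{\beta^*}_1\ge\norm{h}_1-2\sqrt{s}\,\norm{h}_2 .
\end{equation}

In sparse phase retrieval the data are $y_i=\ip{x_i}{\beta^*}^2+\xi_i$. These are linear in the lifted unknown $\beta^*\otimes\beta^*$. Sparse PCA has a similar lifted form, whose unknown is the projection onto a sparse leading eigenvector. McRae, Romberg, and Davenport \cite{MRD} introduced a matrix norm with which both lifted problems attain the sample complexity of the LASSO. The longest part of their analysis is the search for a substitute for \eqref{eq:lasso}.

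This paper makes three contributions.
\begin{itemize}
\item We prove a direct analogue of \eqref{eq:lasso} for their norm (Lemma~\ref{lem:growth}). The proof uses the definition of the norm and the triangle and Cauchy--Schwarz inequalities.
\item We derive both recovery theorems from this inequality and union bounds over one finite set of vectors. The only outside results required are the three textbook facts listed in Section~\ref{sec:proofs}.
\item We show that the phase retrieval theorem of \cite{MRD} needs a correction for general noise (Proposition~\ref{prop:counter}), and we prove it with that correction. For the two noise models treated in \cite{MRD}, we prove it unchanged.
\end{itemize}

\subsection{Sparse phase retrieval}
Lifted phase retrieval was analyzed in \cite{CSV,CL}. Li and Voroninski \cite{LV} added an entrywise $\ell_1$ penalty and obtained recovery from $s^2\log p$ measurements. Combinations of the trace and $\ell_1$ penalties cannot exploit both structures at once \cite{Oymak}. Richard, Obozinski, and Vert \cite{ROV} instead used an atomic norm with sparse rank-one atoms. The norm of \cite{MRD}, which builds on \cite{HV}, is equivalent to theirs up to constants.

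The only previous proof that we know of for this estimator is the one in \cite{MRD}. It constructs three families of subgradients, verifies each separately, and matches them against a splitting of the error into four matrix subspaces. The measurements are bounded below using the Hanson--Wright and Paley--Zygmund inequalities, a Rademacher complexity estimate, and Mendelson's small-ball theorem \cite{Mendelson}. The noise is handled by a Fuk--Nagaev inequality. None of these steps appears here.

We do keep several ideas from \cite{MRD}: the vector $w$ and the planar Cauchy--Schwarz step in Appendix~\ref{app:norm}, the reduction to a net of sparse vectors, and the standard cone argument for regularized estimators (see also \cite{NRWY}). The truncated weights in Lemma~\ref{lem:design} are modeled on the PhaseLift dual certificates of \cite{CSV,CL}, which were extended to sub-Gaussian measurements in \cite{KL}. Here they serve to prove the lower isometry itself. The moment computation in Lemma~\ref{lem:noise} is an easy case of Lata\l a's method \cite{Latala}. Logarithmic terms like our correction are familiar from Bernstein inequalities that involve the true variance; see \cite{Adamczak} and the discussion in \cite{SL}.

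\subsection{Sparse PCA}
The minimax rate for estimating a sparse leading eigenvector was found in \cite{VL,CMW}, and the convex estimator of \cite{MRD} attains it. We use the same curvature inequality as \cite{VL,MRD}. Our results are statistical only, and there is evidence that efficient algorithms cannot match them \cite{BR}.

\section{Key tool: A growth inequality for the atomic norm}
We write $u\otimes v=uv^\top$ and $\ip{A}{B}=\operatorname{tr}(A^\top B)$. The Frobenius, nuclear, and operator norms are $\norm{\cdot}_F$, $\norm{\cdot}_*$, and $\norm{\cdot}_{\mathrm{op}}$. The regularizer of \cite{MRD} is
\[
\mix{A}=\inf\Big\{\sum_k\nu(u_k)\nu(v_k):A=\sum_k u_k\otimes v_k\Big\},
\qquad \nu(u)=\norm{u}_2+\frac{\norm{u}_1}{\sqrt{s}} ,
\]
with the infimum over finite decompositions. It is invariant under transposition, and $\norm{A}_F\le\norm{A}_*\le\mix{A}$. Our analogue of \eqref{eq:lasso} is the following.

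\begin{lemma}[Growth inequality]\label{lem:growth}
Let $\beta$ be $s$-sparse and $B=\beta\otimes\beta$. Then $\mix{B}=\nu(\beta)^2$, and for every $H\in\R^{p\times p}$,
\[
\mix{B+H}-\mix{B}\ge\tfrac14\mix{H}-6\norm{H}_F .
\]
\end{lemma}

The idea is that a subadditive function lies below $\mix{\cdot}$ as soon as its value at each $u\otimes v$ is at most $\nu(u)\nu(v)$. We take a linear functional that supports the norm at $B$ and observe that it leaves room to add a seminorm vanishing at $B$. This seminorm controls $\mix{H}$ up to a multiple of $\norm{H}_F$. The proof is in Appendix~\ref{app:norm}.

\section{Guarantees for the regularized estimators}
\subsection{Sparse phase retrieval}
Let $(x_i,y_i)$, $i=1,\dots,n$, be independent copies of $(x,y)$, where the conditional law of $y$ given $x$ depends only on $\ip{x}{\beta^*}^2$. Put $\xi=y-\ip{x}{\beta^*}^2$. The assumptions are those of \cite{MRD}.

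\begin{assumption}[Measurements]\label{as:design}
The coordinates $x^{(j)}$ of $x$ are i.i.d.\ with mean $0$, variance $1$, and sub-Gaussian norm at most $K$. Moreover, $\kappa:=\E(x^{(j)})^4-1>0$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
We have $\E[\xi\mid x]=0$, and there are $\sigma,M,\eta\ge0$ such that, whenever $\norm{u}_2\le1$,
\[
\norm{\xi\ip{x}{u}^2}_{L^2}\le\sigma,\qquad
\norm{\xi\ip{x}{u}^2}_{L^r}\le Mr^{\eta+1}\quad\text{for all }r\ge3.
\]
\end{assumption}

Two models are singled out in \cite{MRD}. In the \emph{independent} model, $\xi$ is independent of $x$. In the \emph{Poisson} model, $y$ is conditionally Poisson with mean $\ip{x}{\beta^*}^2$, and the parameters are $\sigma\approx\norm{\beta^*}_2$, $M\approx\norm{\beta^*}_2+1$, and $\eta=1$.

Set $X_i=x_i\otimes x_i$ and $B^*=\beta^*\otimes\beta^*$. For $\lambda>0$, the estimator $\Bhat$ minimizes
\begin{equation}\label{eq:F}
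F(B)=\frac1{2n}\sum_{i=1}^n\big(y_i-\ip{X_i}{B}\big)^2+\lambda\mix{B}
\end{equation}
over $\R^{p\times p}$. Since $F$ is convex and $F(B^\top)=F(B)$, the symmetric part of a minimizer is a minimizer. Thus a unique minimizer is symmetric. In case of ties, $\Bhat$ denotes any symmetric minimizer.\footnote{The proof in \cite{MRD}, which treats the solution as unique, needs the same convention: its Lemma~3 can hold only for symmetric matrices, because the measurements vanish on antisymmetric ones. We make no claim about the antisymmetric part of a nonunique minimizer.}

Define
\[
\lambda_0=\sigma\sqrt{\frac dn}+\frac{M}{n^{1-c}}\,d^{\eta+1}\quad\text{with }c=\frac2d,
\qquad\qquad
\Delta=\frac{Md}{n}\Big(\log\frac nd\Big)^{\eta+1}.
\]
The quantity $\lambda_0$ is the threshold in \cite[Theorem~1]{MRD}, where $c\approx1/d$.

\begin{theorem}\label{thm:pr}
Let Assumptions~\ref{as:design} and~\ref{as:noise} hold, let $\beta^*$ be $s$-sparse, and let $n\gtrsim d$. Assume one of the following:
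\begin{enumerate}
\item[(a)] $\lambda\gtrsim\lambda_0+\Delta$;
\item[(b)] $\lambda\gtrsim C\lambda_0$, where $\sigma>0$ and $C=1+(\eta+1)^{\eta+1}M/\sigma$;
\item[(c)] $\lambda\gtrsim\lambda_0$, and the noise follows the independent or the Poisson model.
\end{enumerate}
Then, for a constant $b>0$, with probability at least $1-e^{-bn}-e^{-s}(s/p)^s$,
\[
\norm{\Bhat-B^*}_*\le\mix{\Bhat-B^*}\lesssim\lambda .
\]
\end{theorem}

Part (b) is \cite[Theorem~1]{MRD} if the constant in its condition on $\lambda$ may depend on $\eta$ and $M/\sigma$. In \cite{MRD} that constant is asserted not to depend on the noise. Part (c) confirms this for the two models, but it is false in general.

\begin{proposition}\label{prop:counter}
Let $s=p=d$ be large, $n=\lceil e^d\rceil$, $x\sim N(0,I_p)$, and $\norm{\beta^*}_2=1$. There is a noise law with $|\xi|\le1$, satisfying Assumption~\ref{as:noise} with $\eta=0$, $M\approx1$, and $\sigma^2\approx d/n$, for which the following holds with probability at least $\frac14e^{-d/2}$. For every $\lambda>0$, every minimizer of \eqref{eq:F} satisfies
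\[
\norm{\Bhat-B^*}_*+\lambda\gtrsim\frac{d^2}{n\log d}.
\]
\end{proposition}

Theorem~\ref{thm:pr} is proved in Section~\ref{sec:prproof}, and Proposition~\ref{prop:counter} in Appendix~\ref{app:counter}.

\begin{remark}
In this example $\lambda_0\approx d/n$ for any choice of $c\approx1/d$. For $\lambda\approx\lambda_0$, the error therefore exceeds $\lambda$ by a factor of order $d/\log d$, with probability larger than $e^{-bn}+e^{-d}$. Since $\Delta\approx d^2/n$, the correction in (a) is sharp here up to a factor $\log\log n$. The step that fails in \cite{MRD} is in the proof of its Lemma~2, where a Fuk--Nagaev inequality is applied with a constant that does not depend on the order of the moment.
\end{remark}

\subsection{Sparse PCA}
\begin{theorem}\label{thm:pca}
Let $x_1,\dots,x_n$ be i.i.d.\ $N(\mu,\Sigma)$ with $\Sigma=\sigma_1P_1+\Sigma_2$. Here $P_1=v_1\otimes v_1$ for an $s$-sparse unit vector $v_1$, $\Sigma_2v_1=0$, and $\sigma_2:=\norm{\Sigma_2}_{\mathrm{op}}<\sigma_1$. Let $\bar x$ be the sample mean, let $\Sighat=\frac1n\sum_i(x_i-\bar x)\otimes(x_i-\bar x)$, and let $\Phat$ be any minimizer of
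\[
-\ip{\Sighat}{P}+\lambda\mix{P}\qquad\text{subject to}\qquad\norm{P}_*\le1.
\]
If $n\gtrsim d$ and $\lambda\gtrsim\sqrt{\sigma_1\sigma_2d/n}$, then with probability at least $1-2e^{-s}(s/p)^s$,
\[
\norm{\Phat-P_1}_F\le\frac{24\lambda}{\sigma_1-\sigma_2}.
\]
\end{theorem}

\begin{remark}
This implies \cite[Theorem~2]{MRD}, which also assumes $n\gtrsim t\sigma_1^2/(\sigma_1-\sigma_2)^2$ and has failure probability $e^{-t}+3e^{-s}(s/p)^s$.
\end{remark}

\subsection{Positive semidefinite variants}
The proofs use optimality only to compare the objective at the estimator with the objective at the truth. Both theorems therefore hold for every minimizer under an added positive semidefinite constraint. They also hold for the second regularizer of \cite{MRD},
\[
\Theta_s(B)=\inf\Big\{\sum_k\nu(u_k)^2:B=\sum_ku_k\otimes u_k\Big\}.
\]
Indeed, $\Theta_s\ge\mix{\cdot}$, with equality at the truth by Lemma~\ref{lem:growth}, so the same comparison is available.

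\section{Proofs of the guarantees}\label{sec:proofs}
We use three standard facts \cite[Sections 2.5--2.8 and 4.2]{Vershynin}. First, the Euclidean unit ball of $\R^s$ contains a $\frac12$-net with at most $5^s$ points. Second, under Assumption~\ref{as:design},
\begin{equation}\label{eq:subg}
\norm{\ip{x}{u}^2}_{L^r}\lesssim r\norm{u}_2^2\qquad(r\ge1).
\end{equation}
The third is Bernstein's inequality. If $Y_1,\dots,Y_m$ are i.i.d.\ and $\norm{Y_1}_{L^r}\le Ar$ for all $r\ge1$, then, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:bern}
\Prob\Big(\Big|\frac1m\sum_{i=1}^mY_i-\E Y_1\Big|>A\tau\Big)\le2e^{-c_0m\tau^2}\qquad(0\le\tau\le1).
\end{equation}

\subsection{Sparse phase retrieval proof}\label{sec:prproof}
Besides Lemma~\ref{lem:growth}, we need three lemmas.

\begin{lemma}[Test vectors]\label{lem:net}
There is a set $\cN$ of at most $e^{6d}$ vectors in the Euclidean unit ball of $\R^p$ such that, with $[Z]:=\max_{u\in\cN}|u^\top Zu|$,
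\[
|\ip{Z}{A}|\le8\,[Z]\,\mix{A}\qquad\text{for all symmetric $Z$ and all $A$.}
\]
\end{lemma}

\begin{lemma}[Noise bound]\label{lem:noise}
Let Assumption~\ref{as:noise} hold and let $n\ge e^3d$. With probability at least $1-e^{-d}$,
\[
\Big[\frac1n\sum_{i=1}^n\xi_iX_i\Big]\lesssim\lambda_0+\Delta .
\]
\end{lemma}

\begin{lemma}[Lower isometry]\label{lem:design}
Let Assumption~\ref{as:design} hold and let $n\gtrsim d$. With probability at least $1-e^{-bn}$, every symmetric $H$ with $\mix{H}\le48\norm{H}_F$ satisfies
\[
\mix{H}\lesssim\frac1n\sum_{i=1}^n|\ip{X_i}{H}| .
\]
\end{lemma}

Appendix~\ref{app:norm} proves Lemma~\ref{lem:net}, and Appendix~\ref{app:prob} proves Lemmas~\ref{lem:noise} and~\ref{lem:design}. Appendix~\ref{app:models} checks that $\Delta$ can be dropped from Lemma~\ref{lem:noise} in the independent and Poisson models.

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
Condition (b) implies (a), because $(\log t)^a\le a^a\sqrt t$ for $a,t\ge1$. In every case, then, $Z=\frac1n\sum_i\xi_iX_i$ satisfies $[Z]\le\lambda/64$ with probability at least $1-e^{-d}$. Assume this event and that of Lemma~\ref{lem:design}.

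Let $H=\Bhat-B^*$. Expanding $F(\Bhat)\le F(B^*)$ and applying Lemmas~\ref{lem:growth} and~\ref{lem:net} gives
\[
\frac1{2n}\sum_i\ip{X_i}{H}^2
\le\ip{Z}{H}-\lambda\big(\mix{B^*+H}-\mix{B^*}\big)
\le6\lambda\norm{H}_F-\frac\lambda8\mix{H}.
\]
In particular, $\mix{H}\le48\norm{H}_F$. By Lemma~\ref{lem:design} and Cauchy--Schwarz,
\[
\mix{H}^2\lesssim\frac1n\sum_i\ip{X_i}{H}^2\le12\lambda\norm{H}_F\le12\lambda\mix{H}.\qedhere
\]
\end{proof}

\subsection{Sparse PCA proof}
\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Put $\gamma=\sigma_1-\sigma_2$ and $H=\Phat-P_1$. Since $\norm{H}_F\le2$, we may assume $\lambda\le\gamma$. By Gaussian rotation invariance, we can write $\Sighat=\frac1n\sum_{i=1}^{n-1}g_i\otimes g_i$ with $g_i$ i.i.d.\ $N(0,\Sigma)$. Set
\[
\hat\sigma=v_1^\top\Sighat v_1,\qquad S=\hat\sigma P_1+\tfrac{n-1}{n}\Sigma_2 .
\]
For $u=av_1+u'\in\cN$ with $u'\perp v_1$,
\[
u^\top(\Sighat-S)u=\frac1n\sum_{i=1}^{n-1}(Y_i-\E Y_i),\qquad
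Y_i=2a\ip{g_i}{v_1}\ip{g_i}{u'}+\ip{g_i}{u'}^2,
\]
and $\norm{Y_i}_{L^r}\lesssim r\sqrt{\sigma_1\sigma_2}$. Apply \eqref{eq:bern} to these sums and to $\hat\sigma$. With probability at least $1-2e^{-d}$,
\[
[\Sighat-S]\lesssim\sqrt{\sigma_1\sigma_2d/n},\qquad
|\hat\sigma-\sigma_1|\lesssim\sigma_1\sqrt{d/n}\le(\gamma+\sqrt{\sigma_1\sigma_2})\sqrt{d/n}.
\]
The hypotheses then give $[\Sighat-S]\le\lambda/32$ and $|\hat\sigma-\sigma_1|\le(\gamma+\lambda)/4\le\gamma/2$.

As $\hat\sigma-\gamma/2\ge\sigma_2$, the matrix $S'=S-\frac\gamma2P_1$ has $\norm{S'}_{\mathrm{op}}=\ip{S'}{P_1}$. Hence $\norm{\Phat}_*\le1$ gives $\ip{S'}{H}\le0$. Also, $\norm{P_1+H}_F^2\le1$ gives $\ip{P_1}{H}\le-\frac12\norm{H}_F^2$. Together these yield $\ip{S}{H}\le-\frac\gamma4\norm{H}_F^2$. By Lemma~\ref{lem:growth}, the optimality of $\Phat$, and Lemma~\ref{lem:net},
\[
\frac\lambda4\mix{H}-6\lambda\norm{H}_F
\le\lambda\big(\mix{\Phat}-\mix{P_1}\big)
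\le\ip{\Sighat}{H}
\le\frac\lambda4\mix{H}-\frac\gamma4\norm{H}_F^2 .
\]
Thus $\norm{H}_F\le24\lambda/\gamma$.
\end{proof}

\section{Conclusion}
The estimators of \cite{MRD} can be analyzed like the LASSO, with one growth inequality and scalar concentration. The growth inequality comes directly from the atoms, so no description of the subdifferential is needed. The same device may be useful for other regularizers defined through factorizations. Whether \eqref{eq:F} can be minimized efficiently is a separate question, on which our argument gives no information.

\appendix
\section{Analysis of the mixed norm}\label{app:norm}
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The case $\beta=0$ is trivial. Otherwise let $J$ be the support of $\beta$, and set
\[
z=\frac{\beta}{\norm{\beta}_2},\qquad w=z+\frac{\operatorname{sign}\beta}{\sqrt s},\qquad Q=I_p-z\otimes z,\qquad t(u)=\frac{\norm{u_{J^c}}_1}{\sqrt s}.
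\]
Since $|J|\le s$, we have $\norm{w}_2\le2$, $\nu(z)\le2$, and $\nu(u)\le2\norm{u}_2+t(u)$. Also $t(Qu)=t(u)$. Consider the seminorm
\[
\rho(A)=\mix{QAQ}+2t(Az)+2t(A^\top z),
\]
which vanishes at $B$. The identity $H=QHQ+(Hz)\otimes z+z\otimes(QH^\top z)$ shows that
\begin{equation}\label{eq:upper}
\mix{H}\le\mix{QHQ}+2\nu(Hz)+2\nu(QH^\top z)\le\rho(H)+8\norm{H}_F .
\end{equation}
We claim that, for every $A$,
\begin{equation}\label{eq:minorant}
w^\top Aw+\tfrac14\rho(A)\le\mix{A}.
\end{equation}
The left side is subadditive, so it suffices to bound it by $\nu(u)\nu(v)$ when $A=u\otimes v$. Put $a=\norm{u_J}_1/\sqrt s$ and $a'=\norm{v_J}_1/\sqrt s$. Cauchy--Schwarz in $\R^2$ gives $|\ip zu\ip zv|+\norm{Qu}_2\norm{Qv}_2\le\norm{u}_2\norm{v}_2$, so
\[
\ip wu\ip wv\le(|\ip zu|+a)(|\ip zv|+a')\le(\norm{u}_2+a)(\norm{v}_2+a')-\norm{Qu}_2\norm{Qv}_2 .
\]
On the other hand,
\begin{align*}
\tfrac14\rho(u\otimes v)
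&\le\tfrac14\big(2\norm{Qu}_2+t(u)\big)\big(2\norm{Qv}_2+t(v)\big)+\tfrac12t(u)\norm{v}_2+\tfrac12\norm{u}_2t(v)\\
&\le\norm{Qu}_2\norm{Qv}_2+t(u)\norm{v}_2+\norm{u}_2t(v)+t(u)t(v).
\end{align*}
The two bounds add up to at most $(\norm{u}_2+a+t(u))(\norm{v}_2+a'+t(v))=\nu(u)\nu(v)$. This proves \eqref{eq:minorant}.

Now take $A=B+H$. Since $\ip w\beta=\nu(\beta)$ and $\rho(B+H)=\rho(H)$, inequalities \eqref{eq:minorant} and \eqref{eq:upper} give
\[
\mix{B+H}\ge\nu(\beta)^2-4\norm{H}_F+\tfrac14\rho(H)\ge\nu(\beta)^2+\tfrac14\mix{H}-6\norm{H}_F .
\]
By definition $\mix{B}\le\nu(\beta)^2$, and the case $H=0$ shows equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Sort the coordinates of $u\in\R^p$ by decreasing magnitude and cut them into blocks of size $s$. The $\ell_2$ norm of each block after the first is at most $s^{-1/2}$ times the $\ell_1$ norm of its predecessor. So $u$ is a sum of $s$-sparse vectors whose $\ell_2$ norms total at most $\nu(u)$.

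Let $\cN_0$ be the union of $\frac12$-nets, each of size at most $5^s$, for the unit balls of the $\binom ps\le e^d$ coordinate subspaces of dimension $s$. By successive approximation, each $s$-sparse unit vector equals $\sum_{k\ge0}2^{-k}a_k$ with $a_k\in\cN_0$. Therefore
\[
|u^\top Zv|\le4\nu(u)\nu(v)\max_{a,a'\in\cN_0}|a^\top Za'| .
\]
Take $\cN=\{(a\pm a')/2:a,a'\in\cN_0\}$, which has at most $2(5^se^d)^2\le e^{6d}$ elements. For symmetric $Z$, polarization bounds the maximum above by $2[Z]$. Summing over a decomposition of $A$ finishes the proof.
\end{proof}

\section{Noise and lower isometry bounds}\label{app:prob}
\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $q$ be the largest even integer not exceeding $\max\{d,2\}$, so that $d/2\le q\le2d$. Define
\[
f(r)=\Big(\frac nd\Big)^{1/r}\sup_{\norm{u}_2\le1}\norm{\xi\ip xu^2}_{L^r},
\qquad
\Lambda=\max_{r\in\{2,\dots,q\}}\frac{f(r)}r .
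\]
If $\Lambda=0$, then $\xi_iX_i=0$ almost surely, so assume $\Lambda>0$. Fix $u\in\cN$, and put $Y=\xi\ip xu^2$ and $S=\sum_i\xi_i\ip{x_i}{u}^2$. Then $\E Y=0$, and $\E|Y|^r\le\frac dn(r\Lambda)^r\le\frac dn\,r!\,(e\Lambda)^r$ for $r=2,\dots,q$. By the multinomial theorem,
\[
\frac{\E S^q}{q!\,(2e\Lambda)^q}
=\sum_{r_1+\dots+r_n=q}\ \prod_{i=1}^n\frac{\E Y^{r_i}}{r_i!\,(2e\Lambda)^{r_i}}
\le\Big(1+\frac dn\sum_{r\ge2}2^{-r}\Big)^n\le e^d .
\]
Markov's inequality gives $\Prob(|S|>2e^{17}q\Lambda)\le e^{d-16q}\le e^{-7d}$. By a union bound over $\cN$, with probability at least $1-e^{-d}$,
\begin{equation}\label{eq:Lambda}
\Big[\frac1n\sum_i\xi_iX_i\Big]\lesssim\frac{\Lambda d}{n}.
\end{equation}

To estimate $\Lambda$, let $\ell=\log(n/d)\ge3$. For $r\ge\ell$, Assumption~\ref{as:noise} gives $f(r)\le eMr^{\eta+1}$. For $2\le r\le\ell$, H\"older's inequality gives $f(r)\le\max\{f(2),f(\ell)\}$. Hence
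\[
\Lambda\le\sigma\sqrt{n/d}+eMd^\eta+eM\ell^{\eta+1},
\]
and so $\Lambda d/n\lesssim\lambda_0+\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Set $C_0=8\cdot48^2$ and $\delta=1/(32C_0)$. If $H$ is as in the statement, Lemma~\ref{lem:net} gives $\mix{H}^2\le48^2\ip HH\le C_0[H]\mix{H}$. Thus
\begin{equation}\label{eq:cone}
\mix{H}\le C_0[H].
\end{equation}
To bound $[H]$, we approximate each $u\otimes u$, $u\in\cN$, by an average of the $X_i$ with bounded weights.

The random variables $1$, $(x^{(j)})^2-1$, and $x^{(j)}x^{(k)}$ for $j<k$ are mutually orthogonal, with second moments $1$, $\kappa$, and $1$. Therefore
\[
\psi_u(x)=\sum_{j<k}u_ju_k\,x^{(j)}x^{(k)}+\frac1\kappa\sum_ju_j^2\big((x^{(j)})^2-1\big)
\]
satisfies $\E[\psi_u(x)\,x\otimes x]=u\otimes u$ and $\E\psi_u^2\le1+1/\kappa$. Let $\phi_u=\psi_u\mathbf{1}\{|\psi_u|\le R\}$. For $v\in\cN$, the inequalities of H\"older and Chebyshev, together with \eqref{eq:subg}, give
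\[
\big|\E(\psi_u-\phi_u)\ip xv^2\big|\le\norm{\psi_u}_{L^2}\,\norm{\ip xv^2}_{L^4}\,\Prob(|\psi_u|>R)^{1/4}\lesssim R^{-1/2}.
\]
Fix a constant $R$ for which the left side is at most $\delta$ for all $u,v\in\cN$.

Since $\norm{\phi_u\ip xv^2}_{L^r}\lesssim Rr$, inequality \eqref{eq:bern} shows that $\frac1n\sum_i\phi_u(x_i)\ip{x_i}{v}^2$ is within $\delta$ of its mean except with probability $2e^{-2bn}$, for a constant $b>0$. A union bound over $(u,v)\in\cN^2$ leaves a failure probability of at most $2e^{12d-2bn}\le e^{-bn}$ once $n\ge13d/b$. Outside that event,
\[
\Big[u\otimes u-\frac1n\sum_i\phi_u(x_i)X_i\Big]\le2\delta\qquad\text{for all }u\in\cN .
\]
Pair these matrices with $H$ and apply Lemma~\ref{lem:net}. This gives
\[
[H]\le\frac Rn\sum_i|\ip{X_i}{H}|+16\delta\mix{H}.
\]
As $16\delta C_0=\frac12$, inequality \eqref{eq:cone} yields $\mix{H}\le\frac{2C_0R}{n}\sum_i|\ip{X_i}{H}|$.
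\end{proof}

\section{Independent and Poisson noise}\label{app:models}
This appendix is needed only for Theorem~\ref{thm:pr}(c). By \eqref{eq:Lambda}, it suffices to show $\Lambda d/n\lesssim\lambda_0$ in each model, under Assumptions~\ref{as:design} and~\ref{as:noise}.

\paragraph{Independent noise.}
If $q=2$, then $\Lambda\le\sigma\sqrt{n/d}$ and we are done. So assume $4\le q\le d\le p$. Let $h_r=\sup_{\norm{u}_2\le1}\norm{\ip xu^2}_{L^r}$, so that $f(r)=(n/d)^{1/r}\norm{\xi}_{L^r}h_r$.

Clearly $h_2\ge1$. To bound $h_q$ below, choose $u$ uniformly from $\{\pm q^{-1/2}\}^q\times\{0\}^{p-q}$, independently of $x$. With conditional probability at least $2^{-q}$ we have $\ip xu=q^{-1/2}\sum_{j\le q}|x^{(j)}|$. Jensen's and H\"older's inequalities then give
\[
h_q\ge\frac q2\big(\E|x^{(1)}|\big)^2\ge\frac{q}{2(1+\kappa)} .
\]
Assumption~\ref{as:noise} therefore implies $\norm{\xi}_{L^2}\le\sigma$ and $\norm{\xi}_{L^q}\lesssim Md^\eta$. By \eqref{eq:subg}, $f(r)/r\lesssim(n/d)^{1/r}\norm{\xi}_{L^r}$. By H\"older's inequality, the right side is largest on $[2,q]$ at an endpoint. Since $1/q\le c$, we obtain $\Lambda\lesssim\sigma\sqrt{n/d}+Mn^cd^\eta$, as required.

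\paragraph{Poisson noise.}
Let $a=\norm{\beta^*}_2$. If $a\ge1$, then $M\approx\sigma$ and $\eta=1$, so $\Delta\lesssim\lambda_0$ and we are done. Suppose $a<1$, and put $m=\ip{x}{\beta^*}^2$. For integers $r\ge2$,
\[
\E[y^r\mid x]\le m(m+1)\cdots(m+r-1).
\]
Indeed, the coefficient of $m^k$ on the left counts partitions of $r$ points into $k$ blocks, while on the right it counts permutations with $k$ cycles. Using $|\xi|^r\le y^r+m^r$, H\"older's inequality with $2r$ factors, and \eqref{eq:subg}, we get, for a constant $C_1$,
\[
\E|\xi\ip xu^2|^r\le2\E\big[m(m+r)^{r-1}\ip xu^{2r}\big]\le a^2(C_1r)^{2r}\qquad(\norm{u}_2\le1).
\]
Thus $f(r)/r\lesssim r\big(a\sqrt{n/d}\big)^{2/r}\le2a\sqrt{n/d}+r$, by the weighted AM--GM inequality. It follows that $\Lambda d/n\lesssim a\sqrt{d/n}+d^2/n\lesssim\lambda_0$.

\section{Necessity of the correction}\label{app:counter}
\begin{proof}[Proof of Proposition~\ref{prop:counter}]
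Let $g=\ip{x}{\beta^*}$ and $g_i=\ip{x_i}{\beta^*}$. Choose $T$ so that $\Prob(g^2>T)=\theta:=1/(nd)$. Gaussian tail estimates give $T\approx d$ and $\E g^4\mathbf{1}\{g^2>T\}\lesssim T^2\theta\approx d/n$. Define
\[
\xi=\varepsilon\,\mathbf{1}\{g^2>T\},
\]
where $\varepsilon$ is an independent uniform sign. The component of $x$ orthogonal to $\beta^*$ is independent of $g$, so for $\norm{u}_2\le1$,
\[
\E\xi^2\ip xu^4\lesssim\E(g^4+1)\mathbf{1}\{g^2>T\}\lesssim d/n .
\]
Together with \eqref{eq:subg}, this verifies Assumption~\ref{as:noise} with the stated parameters.

Let $k=\lfloor d/(4\log d)\rfloor$. The probability that exactly $k$ of the $\xi_i$ equal $1$ and all the others vanish is
\[
\binom nk\Big(\frac\theta2\Big)^k(1-\theta)^{n-k}\ge\tfrac12(2kd)^{-k}\ge\tfrac12d^{-2k}\ge\tfrac12e^{-d/2}.
\]
Next, $V=\frac1n\sum_ig_i^2X_i$ has mean $I_p+2B^*$, and $\E\norm{V-\E V}_F^2\le\frac1n\E g^4\norm{x}_2^4\lesssim d^2e^{-d}$. Hence $\Prob(\norm{V}_{\mathrm{op}}>4)\lesssim d^2e^{-d}$. For large $d$, with probability at least $\frac14e^{-d/2}$, the above noise pattern occurs and $\norm{V}_{\mathrm{op}}\le4$.

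On this event, let $\Bhat$ be any minimizer and let $H=\Bhat-B^*$. The one-sided derivative of $F$ at $\Bhat$ in the direction $B^*$ is nonnegative, so
\[
\frac1n\sum_i\big(\xi_i-\ip{X_i}{H}\big)g_i^2\le\lambda\mix{B^*}\le4\lambda .
\]
Consequently,
\[
4\norm{H}_*+4\lambda\ge\ip VH+4\lambda\ge\frac1n\sum_i\xi_ig_i^2\ge\frac{kT}{n}\gtrsim\frac{d^2}{n\log d}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{MRD} A.~D. McRae, J.~Romberg, and M.~A. Davenport, ``Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer,'' arXiv:2111.04652.
\bibitem{CSV} E.~J. Cand\`es, T.~Strohmer, and V.~Voroninski, ``PhaseLift: Exact and stable signal recovery from magnitude measurements via convex programming,'' \emph{Comm. Pure Appl. Math.}, vol.~66, 2013.
\bibitem{CL} E.~J. Cand\`es and X.~Li, ``Solving quadratic equations via PhaseLift when there are about as many equations as unknowns,'' \emph{Found. Comput. Math.}, vol.~14, 2014.
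\bibitem{LV} X.~Li and V.~Voroninski, ``Sparse signal recovery from quadratic measurements via convex programming,'' \emph{SIAM J. Math. Anal.}, vol.~45, 2013.
\bibitem{Oymak} S.~Oymak, A.~Jalali, M.~Fazel, Y.~C. Eldar, and B.~Hassibi, ``Simultaneously structured models with application to sparse and low-rank matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{ROV} E.~Richard, G.~Obozinski, and J.-P. Vert, ``Tight convex relaxations for sparse matrix factorization,'' arXiv:1407.5158, 2014.
\bibitem{HV} B.~D. Haeffele and R.~Vidal, ``Structured low-rank matrix factorization: Global optimality, algorithms, and applications,'' \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, vol.~42, 2020.
\bibitem{Mendelson} S.~Mendelson, ``Learning without concentration,'' \emph{J. ACM}, vol.~62, 2015.
\bibitem{NRWY} S.~N. Negahban, P.~Ravikumar, M.~J. Wainwright, and B.~Yu, ``A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers,'' \emph{Statist. Sci.}, vol.~27, 2012.
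\bibitem{KL} F.~Krahmer and Y.-K. Liu, ``Phase retrieval without small-ball probability assumptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Latala} R.~Lata\l a, ``Estimation of moments of sums of independent real random variables,'' \emph{Ann. Probab.}, vol.~25, pp.~1502--1513, 1997.
\bibitem{Adamczak} R.~Adamczak, ``A tail inequality for suprema of unbounded empirical processes with applications to Markov chains,'' \emph{Electron. J. Probab.}, vol.~13, 2008.
\bibitem{SL} Y.~Shen and J.~Lv, ``Sharp concentration inequalities: Phase transition and mixing of Orlicz tails with variance,'' arXiv:2603.25934, 2026.
\bibitem{VL} V.~Q. Vu and J.~Lei, ``Minimax rates of estimation for sparse PCA in high dimensions,'' in \emph{Proc. AISTATS}, 2012.
\bibitem{CMW} T.~T. Cai, Z.~Ma, and Y.~Wu, ``Sparse PCA: Optimal rates and adaptive estimation,'' \emph{Ann. Statist.}, vol.~41, 2013.
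\bibitem{BR} Q.~Berthet and P.~Rigollet, ``Complexity theoretic lower bounds for sparse principal component detection,'' in \emph{Proc. COLT}, 2013.
\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
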